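\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Momentum dependence does not cure the breakdown of the many-body t-matrix approximation in the normal phase of bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The momentum independent many-body t-matrix theory gives the normal Bose gas a negative compressibility near condensation. De Silva conjectured that restoring the momentum dependence would remove this defect. We prove that it does not. For lattice bosons with any on-site repulsion and at any temperature, the theory with full momentum and frequency dependence has a chemical potential that overshoots its critical value. The slope $\partial\mu/\partial n$ has a strictly negative limit at the transition, equal to $-16U/\pi^2$ at weak coupling, where $U$ is the two-body t-matrix. We also prove that in the classical-field limit the fully self-consistent t-matrix theory becomes thermodynamically unstable before its gap closes.
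\end{abstract}

\maketitle

Since the observation of Bose-Einstein condensation (BEC) in alkali vapors~\cite{bec}, trapped gases have become a quantitative test of many-body theory. In the local density approximation, a single density profile traces the density $n$ as a function of the chemical potential $\mu$ along an isotherm~\cite{hz}. The outer part of a thermal cloud is normal. A theory used to interpret such profiles must therefore give a single valued, increasing $n(\mu)$ throughout the normal phase.

The many-body t-matrix (TM) approximation of Bijlsma and Stoof~\cite{bs} and Shi and Griffin~\cite{sg} sums repeated pair scattering in the medium and evaluates the resulting amplitude at zero momentum and frequency. Olivares-Quiroz and Romero-Rochin found numerically that it gives $\partial\mu/\partial n<0$ on the normal side of the transition~\cite{lovr}. De Silva exhibited the same failure in trapped density profiles~\cite{ds}. He attributed it to the neglected momentum dependence of the t-matrix and conjectured that including this dependence would repair the theory.

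Existing work on momentum dependent versions appears to support the conjecture. Watabe and Ohashi kept both momentum and frequency, and found a second order transition from the condensate fraction below $T_c$~\cite{wo}. Baym \emph{et al.} solved the fully self-consistent ladder equations at $T_c$ in the classical-field limit~\cite{baym}. Tsutsui and Kita followed these equations above $T_c$ at fixed density, and the ladder was the only one of their four conserving approximations with an apparently continuous transition~\cite{tk}. To our knowledge, the sign of the normal state compressibility has not been established in either version. In this article, we show that both are unstable near the transition, so that the conjecture is false.

\textbf{\emph{TM theory:}} We set $\hbar=k_B=2m=1$ and $\beta=1/T$. We regularize the contact interaction on a cubic lattice of unit spacing, with on-site repulsion $U_0>0$ and dispersion $\epsilon_k=2\sum_{i=1}^3(1-\cos k_i)$. The two-body t-matrix $U=8\pi a$ obeys $1/U=1/U_0+\int_k 1/(2\epsilon_k)$, where $\int_k=\int d^3k/(2\pi)^3$. We write $K=(\mathbf k,\omega)$ and $Q=(\mathbf q,\nu)$ with bosonic Matsubara frequencies, and $\sum_K=T\sum_\omega\int_k$.

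The quasiparticles have energy $E_k=\epsilon_k+\kappa^2$, where $-\kappa^2$ is the parameter $\Delta$ of Ref.~\cite{ds}. Their propagator is $G(K)=1/(E_k-i\omega)$, and the density is $n=\int_kN_k$ with $N_k=1/(e^{\beta E_k}-1)$. The pair propagator and the many-body t-matrix are
\begin{align}
\Pi(Q)&=\sum_K G(K)G(Q-K)\nonumber\\
&=\int_k\frac{1+N_k+N_{q-k}}{E_k+E_{q-k}-i\nu},\label{pi}\\
\Gamma(Q)&=\frac{U_0}{1+U_0\Pi(Q)}\equiv U_0-D(Q).\label{gam}
\end{align}
The ladder self-energy is $\Sigma(P)=2\sum_Q\Gamma(Q)G(Q-P)$, with the usual convergence factor in the first order term. The gap is fixed by $\kappa^2=\Sigma(0)-\mu$, which gives
\begin{equation}
\mu(\kappa)=-\kappa^2+2U_0n-2\sum_QD(Q)G(Q).\label{mu}
\end{equation}
Condensation sets in at $\kappa=0$, and a subscript $c$ denotes values at this point. There $\Sigma$ is the self-energy of Ref.~\cite{wo}, apart from the regularization. Since $\kappa\int_kE_k^{-2}\to1/(8\pi)$, we have
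\begin{equation}
\partial_\kappa n=-2\kappa\sum_KG(K)^2\to-\frac{T}{4\pi}\quad(\kappa\to0).\label{dn}
\end{equation}

Replacing $\Gamma(Q)$ by $\Gamma(0)$ gives the momentum independent theory, $\mu=-\kappa^2+2nU/(1+\alpha U)$, with $\alpha=\Pi(0)-\int_k1/(2\epsilon_k)$. As $\alpha\simeq T/(8\pi\kappa)$, that theory has $\partial\mu/\partial n\to-64\pi^2n_c/T^2$. Without the replacement, the magnitude changes but the sign does not.

\textbf{Theorem 1.} \emph{For all $U_0>0$ and $T>0$, Eqs.~(\ref{pi})--(\ref{mu}) give}
\begin{equation}
\lim_{\kappa\to0}\frac{\partial\mu}{\partial n}=-4I,\qquad I=\sum_Q\Gamma_c(Q)^2G_c(Q)^2>0.\label{main}
\end{equation}
\emph{There is a $\kappa_1>0$ such that $\mu(\kappa)>\mu_c$ for $0<\kappa<\kappa_1$ and $\mu(\kappa_1)=\mu_c$. As $U_0\to0$ at fixed $T$, $I/U\to4/\pi^2$.}

We first derive the limit and then determine its sign.

\textbf{\emph{Slope at the transition:}} Here $C$ denotes positive constants independent of $Q$ and of $\kappa\le1$. Lengths of momenta are measured from the zone center, so $E_k$ is comparable to $k^2+\kappa^2$. Differentiating Eq.~(\ref{mu}) and using $\partial_\kappa D=\Gamma^2\partial_\kappa\Pi$, we obtain
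\begin{align}
\partial_\kappa\mu&=-2\kappa-4\kappa\sum_Q\Gamma G^2-2\sum_Q\Gamma^2G\,\partial_\kappa\Pi,\label{dmu}\\
\partial_\kappa\Pi(Q)&=-4\kappa\sum_KG(K)^2G(Q-K).\label{dpi}
\end{align}

Because ${\rm Re}\,\Pi>0$, we have $|\Gamma|\le U_0$. The inequality $N_k+1/2\ge T/E_k$ gives $\Pi(\mathbf q,0)\ge T\int_k(E_kE_{q-k})^{-1}$. Keeping only $k<(q+\kappa)/4$ in this integral, we find
\begin{equation}
0<\Gamma(\mathbf q,0)\le1/\Pi(\mathbf q,0)\le C(q+\kappa).\label{soft}
\end{equation}
The first sum in Eq.~(\ref{dmu}) therefore contributes $O(\kappa\ln\kappa^{-1})$ from $\nu=0$ and $O(\kappa)$ from $\nu\neq0$. It vanishes at the transition.

For the second sum we need the bounds
\begin{equation}
|\partial_\kappa\Pi(Q)|\le
\begin{cases}C/(q^2+\kappa^2),&\nu=0,\\ C/|\nu|,&\nu\ne0.\end{cases}\label{dom}
\end{equation}
For $\nu=0$, the terms of Eq.~(\ref{dpi}) with $\omega\ne0$ sum to $O(\kappa)$. We split the term $\omega=0$ into two regions. Where $|\mathbf q-\mathbf k|\ge q/2$, we use $1/E_{q-k}\le C/(q^2+\kappa^2)$ and $\kappa\int_kE_k^{-2}\le C$. In the remaining region $k\ge q/2$, and the contribution is at most $C\kappa q/(q^2+\kappa^2)^2$. For $\nu\ne0$, the term $\omega=0$ is at most $C/|\nu|$, and the term $\omega=\nu$ is at most $C\kappa/\nu^2$. The other terms are bounded by $C\kappa\sum_{\omega\ne0,\nu}\omega^{-2}|\nu-\omega|^{-1}\le C\kappa/|\nu|$. This proves Eq.~(\ref{dom}).

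As $\kappa\to0$, the weight $8\pi\kappa/E_k^2$ concentrates at $\mathbf k=0$ with unit integral. The same splitting then shows that $\partial_\kappa\Pi(Q)\to-TG_c(Q)/(2\pi)$ for each $Q\ne0$. By Eqs.~(\ref{soft}) and (\ref{dom}), $|\Gamma^2G\,\partial_\kappa\Pi|$ is at most $C/q^2$ for $\nu=0$ and $C/\nu^2$ otherwise. Dominated convergence yields
\begin{equation}
\lim_{\kappa\to0}\partial_\kappa\mu=TI/\pi.\label{slope}
\end{equation}
Dividing by Eq.~(\ref{dn}) gives the limit in Eq.~(\ref{main}).

At weak coupling, the nonzero frequencies contribute $O(U_0^2)$ to $I$. At zero frequency $q\,\Pi_c(\mathbf q,0)\to T/8$ as $q\to0$, because $\int_kk^{-2}|\mathbf q-\mathbf k|^{-2}=1/(8q)$ in the continuum. We rescale $q$ by $u=U_0T/8$ and use $\Pi_c(\mathbf q,0)\ge1/(Cq)$ to dominate the integrand. Then
\begin{equation}
I\simeq\frac{TU_0^2}{2\pi^2}\int_0^\infty\frac{dq}{(q+u)^2}=\frac{4U_0}{\pi^2},
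\end{equation}
and $U_0/U\to1$ in this limit.

\textbf{\emph{Sign of the slope:}} Beyond weak coupling the sign of $I$ is not evident, since the terms with $\nu\ne0$ are complex. We determine it in space and imaginary time. Let $X=(\mathbf x,\tau)$ with $\tau$ taken modulo $\beta$, and $\int_X=\sum_{\mathbf x}\int_0^\beta d\tau$. For $0<\tau<\beta$,
\begin{equation}
G(X)=\sum_{j\ge0}e^{-\kappa^2(\tau+j\beta)}p_{\tau+j\beta}(\mathbf x),\label{walk}
\end{equation}
where $p_t(\mathbf x)=\int_ke^{i\mathbf k\cdot\mathbf x-t\epsilon_k}>0$ is the lattice heat kernel. Also $\Pi(X)=G(X)^2$. With $F(Q)=\Gamma(Q)G(Q)$, Parseval's identity gives
\begin{equation}
I=\int_XF_c(X)F_c(-X).\label{pars}
\end{equation}
It suffices to prove that $F_c(X)>0$ almost everywhere.

The first step is to show that $D(X)\ge0$ for $\kappa>0$. A nonsingular M-matrix is a real matrix with nonpositive off-diagonal entries and an entrywise nonnegative inverse. This class is closed under addition of a positive multiple of the identity. We use a theorem of Chen~\cite{chen,dms}: \emph{if $B$ is the inverse of a nonsingular M-matrix, then so is its entrywise square $B\circ B$.}

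Take a periodic box of side $L$ and divide the time circle into slices of width $\delta$. Let $S$ act as $e^{-\delta E}$ in space and advance time by one slice. Its entries are nonnegative and its row sums are $e^{-\delta\kappa^2}<1$, so $1-S$ is a nonsingular M-matrix. The entries of $B=(1-S)^{-1}=\sum_jS^j$ are the values of Eq.~(\ref{walk}) for the box, with equal times read as $\tau=0^+$. Hence $\Pi_\delta=\delta\,B\circ B$ is the Riemann sum discretization of $\Pi$. By Chen's theorem $\Pi_\delta^{-1}+U_0$ is a nonsingular M-matrix, so
\begin{equation}
D_\delta=U_0^2\,(\Pi_\delta^{-1}+U_0)^{-1}
\end{equation}
has nonnegative entries.

As $\delta\to0$ and $L\to\infty$, the Fourier symbol of $D_\delta$ tends to $D(Q)$, uniformly in $\mathbf q$ at each fixed $\nu$. Therefore $\int_XD f\ge0$ for every nonnegative $f$ that is supported on one site and is a trigonometric polynomial in $\tau$. The function $D$ is square integrable, since $|D|\le U_0$ and $|D|\le U_0^2(1+2n_c)/|\nu|$. Taking Fej\'er kernels for $f$ gives $D(X)\ge0$ almost everywhere.

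The second step is an exact identity. The definition of $F$ and the relation $\Gamma\Pi=D/U_0$ give
\begin{align*}
\int_YD(Y)&=U_0-\Gamma_0,\\
\int_YD(Y)G(X-Y)&=U_0G(X)-F(X),\\
\int_YD(Y)G(X-Y)^2&=U_0G(X)^2-D(X)/U_0,
\end{align*}
where $\Gamma_0=\Gamma(Q=0)>0$. Combining the three lines, we get
\begin{align}
2G(X)F(X)={}&\Gamma_0G(X)^2+D(X)/U_0\nonumber\\
&+\int_YD(Y)\,[G(X)-G(X-Y)]^2.\label{id}
\end{align}
Every term on the right is nonnegative.

Now let $\kappa\to0$. By Eq.~(\ref{soft}), $|F(\mathbf q,0)|\le C/q$, and $|F|\le U_0/|\nu|$ otherwise. With the bounds on $D$ above, $F\to F_c$ and $D\to D_c$ in $L^2$, and thus almost everywhere along a subsequence. Also $G(X)$ increases to $G_c(X)$, which is finite in three dimensions. Fatou's lemma gives
\begin{equation}
2G_c(X)F_c(X)\ge\int_YD_c(Y)[G_c(X)-G_c(X-Y)]^2.
\end{equation}
The function $D_c$ is nonnegative and nonzero. For each $\mathbf x$, $G_c(\mathbf x,\tau)$ extends to an entire function of $\tau$. It is not constant, because its values at $\tau$ and $\tau+\beta$ differ by $p_\tau(\mathbf x)$. The level sets of $G_c$ therefore have measure zero, and the right side is strictly positive. Hence $F_c>0$ almost everywhere, and $I>0$.

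By Eq.~(\ref{slope}), $\mu(\kappa)>\mu_c$ for small $\kappa>0$. On the other hand, $D(X)\ge0$ implies $\mu(\kappa)\le2U_0n_c-\kappa^2$, which tends to $-\infty$. We take $\kappa_1$ to be the first positive solution of $\mu(\kappa)=\mu_c$. This completes the proof of Theorem 1.

The overshoot rules out the test of Ref.~\cite{ds} directly. In a trap whose center is at the onset of BEC, the local chemical potential nowhere exceeds $\mu_c$. All gaps $0<\kappa<\kappa_1$ are then forbidden, so no continuous profile $\kappa(r)$ joins the critical center to the dilute wings. This conclusion uses only Eq.~(\ref{mu}). It is unchanged if the density is instead computed from the Dyson propagator, as in Ref.~\cite{wo}.

Keeping momentum but dropping frequency also fails. For $\Sigma(0)=2\int_q\Gamma(\mathbf q,0)N_q$, the same estimates together with $N_q\le T/E_q$ and $|\partial_\kappa N_q|\le2\kappa T/E_q^2$ give $\partial\mu/\partial n\to-4\int_q\Gamma_c(\mathbf q,0)^2N_{q,c}/\epsilon_q<0$.

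\textbf{\emph{Self-consistent TM theory:}} One might still hope that dressing every line with the momentum dependent self-energy restores stability. We examine this in the classical-field limit, which describes the transition region of a dilute gas~\cite{baym,tk}. Only zero frequency is kept, the dispersion is $k^2$, and $G(k)$ vanishes above a cutoff $\Lambda$. The equations involve $U$ and $T$ only through $UT$, so we set $T=1$ in the derivation. They read
\begin{gather}
\Pi=G*G,\qquad\Gamma=\frac{U}{1+U\Pi}=U-D,\nonumber\\
G^{-1}=k^2-\mu+2\,\Gamma*G\quad(k\le\Lambda),\label{sc}
\end{gather}
where $*$ is convolution in momentum and $n=\int_kG$. We now write $\kappa^2=1/G(0)$ and $\alpha=\Pi(0)=\int_kG^2$, so that again $\Gamma(0)=U/(1+\alpha U)$.

Equations~(\ref{sc}) are the stationarity conditions of the grand potential
\begin{equation}
\Omega[G]=\int_{k\le\Lambda}[(k^2-\mu)G-\ln G]+\int_q\ln(1+U\Pi).
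\end{equation}
Its second variation in an even direction $h$ is
\begin{equation}
H[h]=\int_k\frac{h^2}{G^2}+2\int_q\Gamma\,(h*h)-4\int_q\Gamma^2(G*h)^2.\label{hess}
\end{equation}
A stable state must have $H\ge0$. Indeed, the exact functional of a classical field is a Legendre transform and is convex in $G$~\cite{ll}.

We call a solution \emph{normal} if $G$ is bounded, positive for $k\le\Lambda$, isotropic, and nonincreasing in $k$. Convolution preserves the last two properties, since such functions are superpositions of indicator functions of balls. Thus $\Pi$, $D$ and $D*G$ are nonincreasing. We can write $G^{-1}=k^2+\kappa^2+\psi(k)$, with the nonnegative, nondecreasing function
\begin{equation}
\psi(k)=2\int_qG(q)\,[D(q)-D(|\mathbf q+\mathbf k|)].\label{psi}
\end{equation}
At fixed $\kappa>0$, the iteration $G\mapsto1/(k^2+\kappa^2+\psi)$ is continuous. It sends the continuous nonincreasing functions with $0\le G\le1/\kappa^2$ on $[0,\Lambda]$ into an equicontinuous subset of themselves. By Schauder's theorem, normal solutions exist for every $\kappa>0$.

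\textbf{Theorem 2.} \emph{Let $\Lambda\ge2UT$. There is a numerical constant $c>0$, independent of $U$, $T$ and $\Lambda$, such that no normal solution with $\kappa<c\,UT$ is a local minimum of $\Omega$. If such a solution is a local minimum at fixed density and lies on a branch differentiable in $n$, then}
\begin{equation}
\partial\mu/\partial n\le-0.3\,U.\label{sc2}
\end{equation}
\emph{The same conclusions hold whenever $\alpha U\ge900$.}

The proof has four steps. We put $u=U/8$.

\emph{(i) Bounds on the solution.} Since $\psi\ge0$, we have $G\le1/(k^2+\kappa^2)$. It follows that
\begin{equation}
\Pi(q)\le\frac1{8q},\qquad\Gamma(q)\ge\frac{Uq}{q+u},\qquad\kappa\le\frac1{8\pi\alpha}.\label{up}
\end{equation}
Using $D(|\mathbf q+\mathbf k|)\ge D(q+k)$ in Eq.~(\ref{psi}), we also get
\begin{align*}
\psi(k)&\le\frac1{\pi^2}\int_0^\infty[D(q)-D(q+k)]\,dq\\
&=\frac1{\pi^2}\int_0^kD(q)\,dq\le uk.
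\end{align*}
Hence, for $k\le\Lambda$,
\begin{equation}
G(k)\ge1/(k^2+uk+\kappa^2).\label{low}
\end{equation}

\emph{(ii) An unstable direction.} Suppose $\alpha U\ge900$. Choose $s$ so that $\int_{k>3s}G^2=\alpha/2$. The bound $G\le k^{-2}$ gives $s\le1/(3\pi^2\alpha)$. By monotonicity, $M=\int_{k<s}G^2\ge\alpha/54$. Let $h=G^2/M$ for $k<s$ and $h=0$ elsewhere. Then $\int_kh=1$, and the first term of Eq.~(\ref{hess}) equals $1/M\le54/\alpha$.

The function $h*h$ has unit integral and is supported in $q\le2s$. For such $q$,
\begin{equation*}
\Pi(q)\ge\int_kG(k+2s)^2\ge\frac19\int_{k>3s}G^2=\frac{\alpha}{18}.
\end{equation*}
Since $\Gamma\le1/\Pi$, the second term is at most $36/\alpha$.

For the third term, note that $(G*h)(q)\ge G(q+s)$ and that both $s$ and $\kappa$ are below $u/600$. On the interval $u/2\le q\le15u$ we have $q+s<\Lambda$, and Eq.~(\ref{low}) gives $G(q+s)\ge1/[1.01\,q(q+u)]$. With Eq.~(\ref{up}),
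\begin{align*}
4\int_q\Gamma^2(G*h)^2&\ge\frac{2U^2}{(1.01\pi)^2}\int_{u/2}^{15u}\frac{q^2\,dq}{(q+u)^4}\\
&=\frac{16U}{3(1.01\pi)^2}\Big[\Big(\frac{15}{16}\Big)^3-\frac1{27}\Big]>0.4\,U.
\end{align*}
Therefore
\begin{equation}
H[h]\le90/\alpha-0.4\,U\le-0.3\,U,\label{neg}
\end{equation}
and the solution is not a local minimum.

\emph{(iii) Compressibility.} Let $G'=\partial G/\partial n$ along the branch, so that $\int_kG'=1$. Differentiating the stationarity condition gives $H[G',\phi]=(\partial\mu/\partial n)\int_k\phi$ for the bilinear form of $H$. The function $\phi=h-G'$ has zero integral, so
\begin{equation*}
H[h]=\partial\mu/\partial n+H[\phi].
\end{equation*}
At a local minimum at fixed density $H[\phi]\ge0$, and Eq.~(\ref{sc2}) follows from Eq.~(\ref{neg}).

\emph{(iv) A small gap forces a large $\alpha$.} We assume no scaling form for $G$. In this step $C$ denotes numerical constants. Write $\Delta_kf(\mathbf q)=f(\mathbf q)-f(\mathbf q+\mathbf k)$. Equation~(\ref{psi}) is equivalent to $\psi(k)=\int_q\Delta_kD\,\Delta_kG$. We have $\Delta_kD=\Gamma(\mathbf q)\Gamma(\mathbf q+\mathbf k)\Delta_k\Pi$, and $\Delta_k\Pi\,\Delta_kG\ge0$ by monotonicity. Thus
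\begin{align}
\psi(k)&\le U^2\int_q\Delta_k\Pi\,\Delta_kG\nonumber\\
&=2U^2\int d^3x\,\widetilde G(x)^3(1-\cos\mathbf k\cdot\mathbf x),\label{cube}
\end{align}
where $\widetilde G(x)=(2\pi^2x)^{-1}\int_0^\infty pG(p)\sin(px)\,dp$.

Monotonicity gives $G(p)^2p^3/(6\pi^2)\le\alpha$. The range $p<1/x$ therefore contributes at most $C\sqrt\alpha\,x^{-3/2}$ to $|\widetilde G(x)|$. By the second mean value theorem, each range $b<p<2b$ with $b=2^j/x$, $j\ge0$, contributes at most $CbG(b)/x^2\le C\sqrt\alpha\,2^{-j/2}x^{-3/2}$. Summing, $|\widetilde G(x)|\le C\sqrt\alpha\,x^{-3/2}$, and Eq.~(\ref{cube}) gives
\begin{equation*}
\psi(k)\le CU^2\alpha^{3/2}k^{3/2}.
\end{equation*}
Now suppose $\alpha U<900$ and $\kappa<U$. For $\kappa\le k\le U$ we then have $G(k)^{-1}\le CU^{1/2}k^{3/2}$. Integrating $G^2$ over this shell gives $900>\alpha U\ge C^{-1}\ln(U/\kappa)$. Hence $\kappa\ge cU$ for a numerical constant $0<c\le1$. Restoring $T$ completes the proof of Theorem 2.

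This result is compatible with the numerical curve of Ref.~\cite{tk}, which follows the gap at fixed density and does not test the compressibility. It shows that, however large the cutoff, the part of such a curve nearest to the transition consists of unstable states.

\textbf{\emph{Comparison with Hartree-Fock theory:}} In Hartree-Fock theory $\mu=-\kappa^2+2Un$, and $\partial\mu/\partial n\to2U$ at the transition. Equations~(\ref{dmu}) and (\ref{hess}) show where the ladder loses this positive slope. Particles added near the transition enter at small momenta. Their direct repulsion is $2\Gamma(0)$, which the ladder screens to zero. They also enhance $\Pi$ and so weaken the repulsion between all other pairs. This second effect is a term of the Aslamazov-Larkin type~\cite{al}. It is attractive, it stays finite at the transition, and it is all that remains.

A resummation that leaves the Hartree term unscreened can behave differently. In the classical-field limit the particle-hole and particle-particle bubbles coincide. The Hartree term plus ring-screened exchange, built on the quasiparticle propagators, is then $Un$ plus one half of the ladder self-energy. Its slope at the transition is $U(1-8/\pi^2)>0$, although its screened interaction has the same momentum dependence as the t-matrix.

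In conclusion, the normal phase failure of the many-body t-matrix approximation is not an artifact of neglecting momentum dependence. With the quasiparticle propagators of the original theory, it persists under full momentum and frequency dependence at every coupling and temperature. With fully dressed propagators, we have proved instability for all normal solutions near the transition in the classical-field limit. We have not optimized the constants in that case, or treated the dressed equations with all Matsubara frequencies. In both settings studied here, a stable description of the approach to condensation requires contributions beyond the particle-particle ladder.

\end{document}
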